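\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\bVH}{{\mathbf V}_{\rm H}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\HA}{\mathcal{HA}(\Pi^d,\cL(\cU))}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Long-resolvent realization of Herglotz--Agler functions]
{Herglotz--Agler functions on the polyhalfplane: a short proof of the
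long-resolvent realization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball and Kaliuzhnyi-Verbovetskyi proved that the operator-valued
Herglotz--Agler functions on the right polyhalfplane are exactly the
Schur complements of certain linear pencils. These pencils have a
skew-adjoint, possibly unbounded, constant term, and their other
coefficients are bounded and positive semidefinite. We give a short
self-contained proof, in which the pencil is read off directly from a
positive-kernel decomposition of the function. Once the closed span of
the differences of the kernel vectors is taken as state space, the
constant term appears as a densely defined skew-symmetric operator,
whatever the growth of the function at infinity. The proof needs no
Cayley transform, no realization theorem on the polydisk, and no
Kre\u{\i}n-space geometry.
\end{abstract}

\maketitle

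\section{Introduction}

Let $\Pi$ be the open right halfplane. The holomorphic functions $f$ on
$\Pi$ with nonnegative real part have two classical descriptions: the
kernel $(\overline{f(z)}+f(w))/(\overline z+w)$ is positive, and $f$ is
given by Nevanlinna's formula
\[
 f(w)=bw+ic+\int_{\mathbb R}\frac{1+itw}{w+it}\,d\mu(t),
\]
with $b\ge0$, $c$ real and $\mu$ a finite positive measure.

Both descriptions have analogues in $d$ variables for the
\emph{Herglotz--Agler class} $\HA$. Here $\cU$ is a complex Hilbert
space and $\cL(\cU)$ is the algebra of bounded operators on it. The
class consists of the holomorphic functions $f\colon\Pi^d\to\cL(\cU)$
such that $f(T)+f(T)^*\ge0$ for every commuting tuple
$T=(T_1,\dots,T_d)$ of bounded operators on a separable Hilbert space
which is \emph{strictly accretive}, that is, $T_k+T_k^*\ge cI$ for all
$k$ and some $c>0$. The analogue of the first description is Agler's
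decomposition \cite{Agler}
\begin{equation}\label{agler}
 f(z)^*+f(w)=\sum_{k=1}^d(\overline z_k+w_k)K_k(z,w),
 \qquad z,w\in\Pi^d,
\end{equation}
with positive kernels $K_k$. The analogue of the second is a
long-resolvent representation in the sense of Bessmertny\u{\i}
\cite{Bes},
\begin{equation}\label{schur}
 f(w)=\bV_{11}(w)-\bV_{12}(w)\bV_{22}(w)^{-1}\bV_{21}(w).
\end{equation}
The $\bV_{ij}(w)$ are the blocks of a pencil
$\bV(w)=\bV_0+w_1\bV_1+\dots+w_d\bV_d$ on a space $\cU\oplus\cX$, with
$\bV_0$ skew-adjoint and $\bV_1,\dots,\bV_d\ge0$. Following a conjecture
in \cite{Ball}, Ball and Kaliuzhnyi-Verbovetskyi
\cite[Theorem 6.3]{BKV} showed that every function in $\HA$ has such a
representation, provided that $\bV_0$ is allowed to be unbounded. Our
purpose is to give a simpler proof of their result, which is stated in
full as Theorem \ref{T:main} below.

The proof in \cite{BKV} starts from a realization on the polydisk. It
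applies a Cayley transform, splits off the eigenspace of a unitary
operator at the point $1$, and rearranges the resulting block formula in
rigged Hilbert spaces, first for a bounded and then for an unbounded
constant term. The related Nevanlinna representations in
\cite{AMY,ATY,PT} also come from a Cayley transform. The recent
representation of Avelin and Nedic \cite{AN} is of a different kind: it
describes all scalar Herglotz--Nevanlinna functions of $d$ variables by
means of $d$ self-adjoint relations.

There is also a direct argument in \cite[Section 5]{BKV}, based on the
lurking-isotropic-subspace method of Ball and Staffans \cite{BS}. It
requires $f(t,\dots,t)/t\to0$ strongly as $t\to+\infty$. Without this
condition the isotropic subspace need not be the graph of an operator,
as one sees already for $f(w)=w$. We remove the obstruction by changing
the state space. Let $H$ be the column of Kolmogorov factors of the
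kernels in \eqref{agler}, and let $\cX_0$ be the closed span of the
ranges of the \emph{differences} $H(w)-H(z)$. The component of $H(w)$
orthogonal to $\cX_0$ does not depend on $w$, so it can be absorbed into
$\bV_1,\dots,\bV_d$. The equation which $\bV_0$ has to satisfy then
defines a skew-symmetric operator on a \emph{dense} subspace of
$\cU\oplus\cX_0$, and any skew-adjoint extension of it completes the
pencil.

The ingredients have precedents. The closest is the work of
Kalyuzhny\u{\i}-Verbovetzki\u{\i} \cite{KV}, where the span of
differences serves as state space in the homogeneous case $\bV_0=0$. In
one variable, the link between the term $bw$ and a nondense domain
belongs to the theory of $Q$-functions \cite{LT}. Our coefficients
$\bV_1,\dots,\bV_d$ have the same form as those in \cite{BKV}. What we
add is the observation that this state space makes the direct argument
work for every function in the class.

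Section \ref{S:prelim} fixes the functional calculus and proves two
known lemmas on skew-adjoint operators. Section \ref{S:main} contains
the theorem, its proof, and some special cases. No result of \cite{BKV}
is used. We also include the standard proof of \eqref{agler}, so that
the argument rests only on textbook functional analysis.

\section{Preliminaries}\label{S:prelim}

We write $\be=(1,\dots,1)$, $P_{\cX}$ for the orthogonal projection onto
a subspace $\cX$, and $\cD(S)$ for the domain of an operator $S$.

\subsection{Positive kernels and the functional calculus}

An $\cL(\cU)$-valued kernel $K$ is \emph{positive} if
$\sum_{i,j}\langle K(z^i,z^j)u_j,u_i\rangle\ge0$ for all finite families
of points $z^i$ and vectors $u_i$. Equivalently, it has a
\emph{Kolmogorov decomposition} $K(z,w)=H(z)^*H(w)$, where
$H(w)\in\cL(\cU,\cM)$ for some Hilbert space $\cM$.

Let $T$ be a strictly accretive commuting tuple on $\cK$, and let
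$\gamma$ be a circle in $\Pi$ surrounding the spectra of all the $T_k$.
For a holomorphic operator-valued function $g$ on $\Pi^d$ we use the
usual holomorphic calculus
\[
 g(T)=\int_{\gamma^d}g(w)\otimes\rho(w)\,dw,\qquad
 \rho(w)=(2\pi i)^{-d}\prod_{k=1}^d(w_kI-T_k)^{-1}.
\]
It sends a constant $C$ to $C\otimes I$, and $w_kg$ to
$(I\otimes T_k)g(T)$. If $T_k\xi=w_k\xi$ for all $k$, then
$g(T)(u\otimes\xi)=g(w)u\otimes\xi$. Moreover, for finitely many
holomorphic functions $g_j$, $h_j$,
\begin{equation}\label{hered}
 \sum_jg_j(z)^*h_j(w)\equiv0\quad\Longrightarrow\quad
 \sum_jg_j(T)^*h_j(T)=0.
\end{equation}
Indeed, tensor the first identity with $\rho(z)^*\rho(w)$ and integrate
against $\overline{dz}\,dw$. In \cite{BKV} the space $\cK$ is taken to
be infinite-dimensional. This defines the same class $\HA$, since $T$
can be replaced by $T\otimes I_{\ell^2}$.

\subsection{Skew-adjoint operators}

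A densely defined operator $S$ is \emph{skew-adjoint} if $S^*=-S$. The
first lemma is a skew-adjoint form of the lurking-isometry argument. Its
extension step is Naimark's theorem \cite{Naimark}, proved here by a
well-known doubling trick.

\begin{lemma}\label{L:lurk}
Let $\cH$ be a Hilbert space and let $G,G'\colon\Pi^d\to\cL(\cU,\cH)$
satisfy
\begin{equation}\label{skew}
 G(z)^*G'(w)+G'(z)^*G(w)=0,\qquad z,w\in\Pi^d.
\end{equation}
If the vectors $G(w)u$ span a dense subspace of $\cH$, then there is a
skew-adjoint operator $S$ on a Hilbert space containing $\cH$ such that
$G(w)u\in\cD(S)$ and $SG(w)u=G'(w)u$ for all $w$ and $u$.
\end{lemma}

\begin{proof}
To a finite sum $g=\sum_jG(w^j)u_j$ associate $g'=\sum_jG'(w^j)u_j$. By
\eqref{skew}, any two such sums satisfy
$\langle g',h\rangle+\langle g,h'\rangle=0$. Since the sums $h$ are
dense, $g=0$ forces $g'=0$. Thus $S_0g=g'$ defines a densely defined
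operator with $S_0\subset-S_0^*$. In particular $S_0^*$ is closed and
densely defined, so
\[
 S=\begin{bmatrix}0&-S_0^*\\ S_0^{**}&0\end{bmatrix},\qquad
 \cD(S)=\cD(S_0^{**})\oplus\cD(S_0^*),
\]
is skew-adjoint on $\cH\oplus\cH$. It maps $(g,g)$ to $(g',g')$. Embed
$\cH$ in $\cH\oplus\cH$ by the isometry $h\mapsto(h,h)/\sqrt2$.
\end{proof}

The second lemma is needed only to give a meaning to \eqref{schur}. For
$\dim\cU<\infty$ it is due to Stenger \cite{Stenger}; see \cite{CD} for
more general results.

\begin{lemma}\label{L:compress}
Let $S$ be skew-adjoint on $\cU\oplus\cX$, with $P_{\cU}\cD(S)=\cU$.
Then $S_{22}=P_{\cX}S|_{\cD(S)\cap\cX}$ is skew-adjoint on $\cX$.
\end{lemma}

\begin{proof}
Suppose that $y,y'\in\cX$ and that the functional
$\varphi(h)=\langle Sh,y\rangle+\langle h,y'\rangle$ vanishes on
$\cD(S)\cap\cX$. In the graph norm, $\varphi$ is bounded and
$P_{\cU}\colon\cD(S)\to\cU$ is a bounded surjection with kernel
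$\cD(S)\cap\cX$. By the open mapping theorem,
$\varphi(h)=\langle h,v\rangle$ for some $v\in\cU$. Hence
$y\in\cD(S^*)=\cD(S)$ and $Sy=y'-v$, so $S_{22}y=y'$. The case $y=0$
shows that $S_{22}$ is densely defined, and the general case shows that
$-S_{22}^*\subset S_{22}$. The reverse inclusion is clear.
\end{proof}

\section{Long-resolvent representations of Herglotz--Agler functions}
\label{S:main}

\begin{definition}\label{D:pencil}
A \emph{Herglotz--Agler pencil} on $\cU\oplus\cX$ is a pencil
\[
 \bV(w)=\bV_0+\bVH(w),\qquad \bVH(w)=w_1\bV_1+\dots+w_d\bV_d,
\]
with the following properties.
\begin{itemize}
\item[(HA1)] $\bV_0$ is skew-adjoint, possibly unbounded, with domain
$\cD$.
\item[(HA2)] $P_{\cU}\cD=\cU$.
\item[(HA3)] $\bV_1,\dots,\bV_d$ are bounded and positive semidefinite,
and $\bVH(\be)=\Gamma\oplus I_{\cX}$ for some $\Gamma\in\cL(\cU)$.
\end{itemize}
\end{definition}

To form a Schur complement is to eliminate the second unknown from a
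block system. This description still makes sense when $\bV_0$ is
unbounded.

\begin{proposition}\label{P:schur}
Let $\bV$ be a Herglotz--Agler pencil. For $w\in\Pi^d$ and $u\in\cU$
there is exactly one pair $x\in\cX$, $y\in\cU$ such that
\begin{equation}\label{system}
 \begin{bmatrix}u\\x\end{bmatrix}\in\cD,\qquad
 \bV(w)\begin{bmatrix}u\\x\end{bmatrix}=\begin{bmatrix}y\\0\end{bmatrix}.
\end{equation}
The formulas $G_{\bV}(w)u=(u,x)$ and $f_{\bV}(w)u=y$ define holomorphic
functions with values in $\cL(\cU,\cU\oplus\cX)$ and $\cL(\cU)$,
respectively. We call $f_{\bV}$ the \emph{transfer function} of $\bV$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:compress}, $A=-P_{\cX}\bV_0|_{\cD\cap\cX}$ is
skew-adjoint. By (HA3), the bounded operator
$Y(w)=P_{\cX}\bVH(w)|_{\cX}$ has real part at least $\delta I$, where
$\delta=\min_k\re w_k>0$. The closed operator $Y(w)-A$ and its adjoint
$Y(w)^*+A$ are therefore bounded below by $\delta$, so $Y(w)-A$ maps
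$\cD\cap\cX$ bijectively onto $\cX$. Together with (HA2), this shows
that
\[
 \Lambda(w)=P_{\cU}+P_{\cX}\bV(w)\colon\ \cD\to\cU\oplus\cX
\]
is a bijection. It is bounded for the graph norm on $\cD$ and affine in
$w$, so its inverse is bounded and holomorphic in $w$. Now
\eqref{system} says precisely that $(u,x)=\Lambda(w)^{-1}(u,0)$ and
$y=P_{\cU}\bV(w)(u,x)$.
\end{proof}

\begin{remark}\label{R:nodes}
These are the pencils and transfer functions of
\cite[Definition 6.1 and Proposition 6.2]{BKV}, where they are described
in the language of system nodes. We record the translation, although the
proof below does not use it. Put
\[
 \Sigma(x,u)=\bigl(-P_{\cX}\bV_0(u,x),\ P_{\cU}\bV_0(u,x)\bigr).
\]
The two conditions which define an impedance-conservative system node
$\Sigma$ in \cite[Example 2.6]{BKV} are (HA1), written as a condition on
the graph, and (HA2). The main operator of the node is the skew-adjoint
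operator $A$ above.

Let $\cX_{-1}$ be the completion of $\cX$ in the norm
$\|(I-A)^{-1}x\|$, and let $A_{|\cX}\colon\cX\to\cX_{-1}$ be the
continuous extension of $A$. The bounded map
$(u,x)\mapsto-P_{\cX}\bV_0(u,x)-A_{|\cX}x$ from $\cD$ to $\cX_{-1}$
vanishes on $\cD\cap\cX$. It therefore equals $(u,x)\mapsto Bu$ for some
$B\in\cL(\cU,\cX_{-1})$, the input operator of the node. Since
$A_{|\cX}x\in\cX$ only when $x\in\cD(A)$, we get
$\cD=\{(u,x):A_{|\cX}x+Bu\in\cX\}$. In \cite{BKV} the vector
$x=-\bV_{22}(w)^{-1}\bV_{21}(w)u$ is the solution of the equation
\[
 A_{|\cX}x+Bu=P_{\cX}\bVH(w)(u,x)\quad\text{in }\cX_{-1},
\]
and \eqref{schur} is evaluated by applying the first row of $\bV(w)$ to
$(u,x)$. The right side of this equation lies in $\cX$, so the equation
says that $(u,x)\in\cD$ and $P_{\cX}\bV(w)(u,x)=0$. Thus the value
obtained is the vector $y$ in \eqref{system}.
\end{remark}

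\begin{theorem}[Ball and Kaliuzhnyi-Verbovetskyi]\label{T:main}
For $f\colon\Pi^d\to\cL(\cU)$, these conditions are equivalent.
\begin{enumerate}
\item $f\in\HA$.
\item $f$ satisfies \eqref{agler} for some $\cL(\cU)$-valued positive
kernels $K_1,\dots,K_d$ on $\Pi^d$.
\item $f=f_{\bV}$ for some Hilbert space $\cX$ and some Herglotz--Agler
pencil $\bV$ on $\cU\oplus\cX$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(2)$\Rightarrow$(3):} Take Kolmogorov decompositions
$K_k(z,w)=H_k(z)^*H_k(w)$ with $H_k(w)\in\cL(\cU,\cM_k)$. Let $H(w)$ be
the column of the $H_k(w)$, with values in
$\cM=\cM_1\oplus\dots\oplus\cM_d$, and set
\[
 \cX_0=\overline{\operatorname{span}}
 \{(H(w)-H(\be))u: w\in\Pi^d,\ u\in\cU\}\subset\cM.
\]
Then $N=(I-P_{\cX_0})H(w)$ is independent of $w$. Define
$W\colon\cU\oplus\cX_0\to\cM$ by $W(u,x)=Nu+x$, and put
\[
 \bV_k=W^*P_{\cM_k}W\ge0,\qquad
 G(w)=\begin{bmatrix}I\\P_{\cX_0}H(w)\end{bmatrix},\qquad
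 G'(w)=\begin{bmatrix}f(w)\\0\end{bmatrix}-\bVH(w)G(w).
\]
The range of $N$ is orthogonal to $\cX_0$, so
$\bVH(\be)=W^*W=N^*N\oplus I_{\cX_0}$.

Since $WG(w)=H(w)$, we have $G(z)^*\bV_kG(w)=K_k(z,w)$. Hence
\[
 G(z)^*G'(w)+G'(z)^*G(w)
 =f(w)+f(z)^*-\sum_{k=1}^d(w_k+\overline z_k)K_k(z,w)=0.
\]
The vectors $G(w)u$ span a dense subspace of $\cU\oplus\cX_0$. Indeed,
their closed span contains the differences
\[
 G(w)u-G(\be)u=\bigl(0,(H(w)-H(\be))u\bigr),
\]
hence all of $\cX_0$, and $G(\be)u$ has first component $u$.

Lemma \ref{L:lurk} now gives a skew-adjoint operator $\bV_0$ on a space
$\cU\oplus\cX_0\oplus\cX'$ with $\bV_0G(w)=G'(w)$. Put
$\cX=\cX_0\oplus\cX'$. Extend $\bV_1$ by the identity on $\cX'$, and
extend $\bV_2,\dots,\bV_d$ by zero. Then (HA1) and (HA3) hold, and (HA2)
holds because $G(\be)u\in\cD$ for every $u$. Finally,
\[
 \bV(w)G(w)u=G'(w)u+\bVH(w)G(w)u=\begin{bmatrix}f(w)u\\0\end{bmatrix}.
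\]
This is \eqref{system} with $y=f(w)u$, so $f=f_{\bV}$.

\smallskip
\textbf{(3)$\Rightarrow$(1):} By Proposition \ref{P:schur}, $f$ and
$G=G_{\bV}$ are holomorphic. For $h=G(w)u$ and $g=G(z)v$, equation
\eqref{system} gives
\[
 \langle f(w)u,v\rangle+\langle u,f(z)v\rangle
 =\langle\bV(w)h,g\rangle+\langle h,\bV(z)g\rangle.
\]
The terms containing $\bV_0$ cancel, so \eqref{agler} holds with
$K_k(z,w)=G(z)^*\bV_kG(w)$. By \eqref{hered}, for every strictly
accretive commuting tuple $T$,
\[
 f(T)^*+f(T)=\sum_{k=1}^d
 G(T)^*\bigl(\bV_k\otimes(T_k^*+T_k)\bigr)G(T)\ge0.
\]

\smallskip
\textbf{(1)$\Rightarrow$(2):} This is Agler's separation argument
\cite{Agler} (see also \cite{AM}), written for the halfplane. Denote
points of $\cI=\Pi^d\times\cU$ by $a=(z,v)$ and $b=(w,u)$, and put
$\Phi(a,b)=\langle(f(z)^*+f(w))u,v\rangle$. We look for scalar positive
kernels $\kappa_k$ on $\cI$ such that
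\begin{equation}\label{scalar}
 \Phi(a,b)=\sum_{k=1}^d(\overline z_k+w_k)\kappa_k(a,b).
\end{equation}

First fix a finite set $J\subset\cI$. Let $(e_b)$ be the standard basis
of $\mathbb C^J$, and define diagonal matrices by $Z_ke_b=w_ke_b$. The
Hermitian matrices $\sum_k(Z_k^*\kappa_k+\kappa_kZ_k)$ with
$\kappa_k\ge0$ form a convex cone $\cC$. It is closed, because the trace
of such a sum bounds the trace of each $\kappa_k$ up to a constant.
Suppose that $\Phi|_{J\times J}\notin\cC$. Then there is a Hermitian
matrix $M$ such that
\[
 \sum_{a,b\in J}\Phi(a,b)M(a,b)<0,\qquad
 \sum_{a,b\in J}C(a,b)M(a,b)\ge0\quad(C\in\cC).
\]
Testing with rank-one $\kappa_k$ gives $Z_k^*M+MZ_k\ge0$ for each $k$.
Adding a small positive multiple of $I$ to $M$ makes these matrices
positive definite and preserves the first inequality. Then
\[
 M=\int_0^\infty e^{-tZ_1^*}(Z_1^*M+MZ_1)e^{-tZ_1}\,dt
\]
is positive definite too. Give $\mathbb C^J$ the inner product
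$\langle M\,\cdot\,,\cdot\,\rangle$. On this Hilbert space
$Z=(Z_1,\dots,Z_d)$ is a strictly accretive commuting tuple, and the
vector $\xi=\sum_{b\in J}u\otimes e_b$ satisfies
\[
 2\re\langle f(Z)\xi,\xi\rangle=\sum_{a,b\in J}\Phi(a,b)M(a,b)<0.
\]
This contradicts (1). Thus \eqref{scalar} can be solved on every finite
set $J$.

Each solution obeys $\kappa_k(b,b)\le\Phi(b,b)/(2\re w_k)$ and
$|\kappa_k(a,b)|^2\le\kappa_k(a,a)\kappa_k(b,b)$. Extend the solutions
by zero and let $J$ increase. By Tychonoff's theorem a subnet converges
pointwise, and its limit solves \eqref{scalar} on $\cI$. Write
$\kappa_k(a,b)=\langle h_k(b),h_k(a)\rangle$ with Hilbert space valued
functions $h_k$. For fixed $w$ and a finite sum $u=\sum_jc_ju_j$,
equation \eqref{scalar} gives
\[
 \sum_{k=1}^d(\re w_k)\Bigl\|\sum_jc_jh_k(w,u_j)\Bigr\|^2
 =\re\langle f(w)u,u\rangle.
\]
Hence $H_k(w)\colon u\mapsto h_k(w,u)$ is linear and bounded, and
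\eqref{agler} holds with $K_k(z,w)=H_k(z)^*H_k(w)$.
\end{proof}

We close by showing how some earlier realizations fit into this picture.

\smallskip\noindent
\textbf{Special case 1: sublinear growth.} For every Herglotz--Agler
pencil,
\begin{equation}\label{growth}
 \lim_{t\to+\infty}t^{-1}f_{\bV}(t\be)u=\Gamma u,\qquad u\in\cU.
\end{equation}
To see this, write $h_t=(u,x_t)=G_{\bV}(t\be)u$. The two rows of
\eqref{system} read
\[
 f_{\bV}(t\be)u=t\Gamma u+P_{\cU}\bV_0h_t,\qquad
 P_{\cX}\bV_0h_t=-tx_t.
\]
Comparing the second equation at $t$ and at $1$ gives
$x_t=x_1-(t-1)(tI-A)^{-1}x_1$, which tends to $0$. Thus
$\Lambda(\be)h_t=(u,(1-t)x_t)=o(t)$. So $h_t=o(t)$ in the graph norm,
and \eqref{growth} follows. The limit therefore vanishes for all $u$
exactly when $\Gamma=0$. By positivity, this means that
$\bV_k=0\oplus Y_k$ with $Y_k\ge0$ and $\sum_kY_k=I_{\cX}$. In view of
Remark \ref{R:nodes}, this recovers the system-node realization of
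\cite[Theorem 5.1]{BKV}.

\smallskip\noindent
\textbf{Special case 2: homogeneous pencils.} Suppose that the kernels
satisfy the stronger identity $f(w)=\sum_kw_kK_k(z,w)$ for all $z$ and
$w$. In the proof of (2)$\Rightarrow$(3) we then have $G(z)^*G'(w)=0$,
so $G'=0$ by density. One can take $\cX=\cX_0$ and $\bV_0=0$, which
gives the representation of \cite{KV}.

\smallskip\noindent
\textbf{Special case 3: matrix pencils.} If $\cU$ and the spaces $\cM_k$
are finite-dimensional, the operator $S_0$ in Lemma \ref{L:lurk} is
already a skew-Hermitian matrix. No extension is needed, and we obtain a
matrix pencil of the kind studied in \cite{BKVrat}, with
$\dim\cX\le\sum_k\dim\cM_k$.

\end{document}
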